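\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cR}{\mathcal R}
\newcommand{\sm}{\setminus}

\title[Even cycles in 3-coloured graphs]{Monochromatic even cycles in 3-edge-coloured graphs of minimum degree $7N/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a large graph on $N$ vertices has minimum degree at least $7N/8$, then in every 3-colouring of its edges one colour contains cycles of all even lengths from $4$ to $N/2$. Thus, for large even $n$, order $2n$ and minimum degree $\lceil 7n/4\rceil$ force a monochromatic $C_n$, as predicted by \L uczak and Rahimi. The order is optimal. The degree is optimal when $4$ divides $n$, and within one of optimal otherwise.
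\end{abstract}

\maketitle

\section{Introduction}

The notation $G\to(H)_r$ means that no $r$-colouring of the edges of $G$ avoids a monochromatic $H$. Schelp~\cite{Schelp} asked when the complete graph in a relation $K_N\to(H)_r$ can be replaced by an arbitrary graph of the same order and large minimum degree. For long paths and cycles in two colours, asymptotic answers were given in \cite{BLSSW,GS}, and an exact one by Balogh, Kostochka, Lavrov and Liu~\cite{BKLL}.

For even $n$, Figaj and \L uczak~\cite{FL} showed that the three-colour Ramsey number of $C_n$ is $(2+o(1))n$, and Benevides and Skokan~\cite{BS} proved that it equals $2n$ when $n$ is large. \L uczak and Rahimi~\cite{LR} extended the first of these results to dense graphs.

\begin{theorem}[\cite{LR}]\label{thm:old}
If $\eta>0$ and $n$ is even and sufficiently large, then $G\to(C_n)_3$ for all graphs $G$ of order $(2+\eta)n$ with $\delta(G)\ge(7/4+4\eta)n$.
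\end{theorem}

They suggested that order $2n$ and minimum degree $\lceil 7n/4\rceil$ should be enough. We confirm this, and find all shorter even cycles in the same colour.

\begin{theorem}\label{thm:main}
There is $N_0$ such that if $G$ has $N\ge N_0$ vertices and $\delta(G)\ge 7N/8$, then in every 3-colouring of the edges of $G$ one colour contains cycles of all even lengths $t$ with $4\le t\le N/2$.
\end{theorem}

This contains both Theorem~\ref{thm:old} and the upper bound of~\cite{BS}, and its proof uses neither. By the lower bound of~\cite{BS}, the range of $t$ cannot be extended even for $G=K_N$. As for the degree, an example in~\cite{LR} shows that $7n/4-2$ does not suffice when $N=2n$ and $4\mid n$. In Section~\ref{sec:ex} we show that $7n/4-1$ does not suffice either.

\begin{corollary}\label{cor}
Let $d(n)$ be the least integer such that $G\to(C_n)_3$ whenever $G$ has $2n$ vertices and $\delta(G)\ge d(n)$. For all large even $n$,
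\[\lfloor 7n/4\rfloor\le d(n)\le\lceil 7n/4\rceil .\]
In particular, $d(n)=7n/4$ for all large $n$ divisible by $4$.
\end{corollary}

For $n\equiv2\pmod 4$ we do not decide between the two values.

Our starting point is \L uczak's method of connected matchings~\cite{L}. As in~\cite{LR}, we describe a large monochromatic component by a partition $S\cup T\cup U$, which here comes from a fractional vertex cover. In Sections~\ref{sec:big} and~\ref{sec:small} we use it to show that a counterexample must resemble a blow-up of the proper edge-colouring of $K_4$, a pattern known from~\cite{BS,GRSS}. In Section~\ref{sec:proof} we exclude this pattern by studying, as in~\cite{BKLL,BS}, the few vertices which join different monochromatic pieces. The main difficulty there is that these pieces may lie at the threshold for Hamiltonicity.

\section{Basic tools}

Suppose that Theorem~\ref{thm:main} is false, and put $m=\lfloor N/4\rfloor$. A vertex has at most $\lfloor N/8\rfloor-1$ non-neighbours. So, deleting at most three vertices from each counterexample, we get a sequence of 3-coloured graphs $G$ on $4m$ vertices, $m\to\infty$, in which every vertex has at most
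\[D=m/2-1\]
non-neighbours and no colour contains all of $C_4,C_6,\dots,C_{2m}$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. We write $X\approx Y$ if $|X\triangle Y|=o(m)$. Put $\gamma=10^{-5}$. A vertex \emph{sees} a set $X$ in colour $c$ if it sends at least $\gamma m$ edges of colour $c$ to $X$.

Our first tool produces cycles of exact length.

\begin{lemma}\label{l:ham}
Fix $\alpha,\beta>0$. Let $H$ be a bipartite graph with both sides of size $t\to\infty$ and $\delta(H)\ge\alpha t$, in which all but $o(t)$ vertices have degree at least $(1/2-o(1))t$. Suppose that any two sets of at least $(1/2-\beta)t$ vertices on opposite sides span at least $\beta t^2$ edges. Then, for large $t$, any two vertices $x,y$ on opposite sides are joined by a Hamilton path.
\end{lemma}

\begin{proof}
Fix $\xi\ll\tau\ll\alpha,\beta$. Let $S$ lie in one side, with $\tau t\le|S|\le(1-\tau)t$, and let $B$ consist of the vertices of the other side with fewer than $\xi t$ neighbours in $S$. We claim that $|B|\le t-|S|-\xi t$. Otherwise $|B|\ge\tau t/2$, and $e(S,B)\le\xi t^2$ together with the degree condition gives $|S|,|B|\le(1/2+3\xi/\tau)t$. Then $|S|,|B|\ge(1/2-\beta)t$, which contradicts the hypothesis.

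By this expansion, the minimum degree and Hall's theorem, $H-x-y$ has a perfect matching. Add the pair $xy$ to it, and form a digraph on the resulting pairs $x_iy_i$, with an arc $ij$ whenever $i\ne j$ and $y_ix_j\in E(H)$. Its in- and outdegrees are at least $\alpha t/2$. Also, for each set $S$ with $\tau t<|S|<(1-\tau)t$, at least $|S|+\xi t/2$ vertices have at least $\xi t/2$ inneighbours in $S$. K\"uhn, Osthus and Treglown~\cite{KOT} proved that large digraphs with these two properties are Hamiltonian. A Hamilton cycle of the digraph gives the required path.
\end{proof}

Suppose that a monochromatic graph on $2m$ vertices with minimum degree $\Omega(m)$ has a Hamilton cycle, a segment of which is supplied by Lemma~\ref{l:ham}. Deleting a few vertices from both sides before applying the lemma shortens the cycle by any bounded even number. Moreover, by a theorem of Gould, Haxell and Scott~\cite{GHS}, a large graph of order $t$ and minimum degree at least $\alpha t$ has cycles of all even lengths from $4$ to $\ell-K(\alpha)$, where $\ell$ is the length of its longest even cycle. Hence \emph{finding a monochromatic $C_{2m}$ in this way is already a contradiction}.

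Apply the degree form of the coloured Regularity Lemma, with $\varepsilon\to0$ sufficiently slowly and density threshold $\varepsilon^{1/4}$. We get a reduced graph $\cR=\cR_1\cup\cR_2\cup\cR_3$ on $\kappa$ clusters, where $\kappa\to\infty$, $\kappa\le\log m$ and $\delta(\cR)\ge(7/8-o(1))\kappa$. All but $o(m^2)$ edges of colour $c$ lie in the regular pairs which form the edges of $\cR_c$. These properties survive the deletion of $o(\kappa)$ clusters. We identify a set of clusters with its union.

The \emph{capacity} of a subgraph of $\cR_c$ is its fractional matching number multiplied by the cluster size. Define a graph $\Gamma_c$ whose nodes are the vertices of $G$ and the clusters not isolated in $\cR_c$. It contains the edges of $\cR_c$, the edges of $G$ of colour $c$, and an edge $vW$ whenever $v$ sends at least $\gamma|W|/8$ edges of colour $c$ to the cluster $W$.

\begin{lemma}\label{l:walk}
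Suppose that a closed walk of even length in $\Gamma_c$ passes through $O(1)$ vertices of $G$, none of them twice. Then the components of $\cR_c$ which it meets have total capacity at most $(1+o(1))m$. In particular, this bound holds for each single component.
\end{lemma}

\begin{proof}
This is the usual connected matching argument~\cite{FL,L}. Suppose that the capacity is at least $(1+\eta)m$, with $\eta>0$ fixed. Some maximum fractional matching is half-integral. So, after halving the clusters, we find disjoint regular pairs of half-clusters in these components which cover at least $(2+\eta)m$ vertices.

Shorten the walk to length $O(\kappa)$, keeping its parity and its vertices of $G$. Then add detours, each traversed there and back, so that every visit to a component traverses all its edges. By regularity the walk can be embedded greedily as an even cycle of length $O(\kappa^2)$ which has an edge with typical ends in each of our pairs. In an $\varepsilon$-regular pair of density at least $d\gg\varepsilon$ with large sides of size $t$, two vertices on opposite sides of degree at least $4dt/5$ are joined by paths of all odd lengths from $3$ to $2(1-2\varepsilon/d)t$ (see~\cite{BS}). Substituting such paths, which avoid the rest of the cycle, for the chosen edges gives all even lengths from $O(\kappa^2)$ to $2m$. The shorter even cycles occur in a single pair. This is a contradiction.
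\end{proof}

Next we pass to a limit object. A \emph{template} is a finite set $\Omega$ of points with positive weights of total $8$. For $X\subseteq\Omega$ we write $|X|$ for its weight, and $f(X)$ for the weighted sum of a function $f$ over $X$. Each colour $c$ partitions $\Omega$ into \emph{classes} in one of two ways.
\begin{itemize}
\item A \emph{small} colour has at most three classes, each of weight at most $4$. Two points are $c$-adjacent if they lie in the same class.
\item A \emph{big} colour has classes $V_c$ and $R_c$, where $|V_c|>4$ and $R_c$ may be empty. There is a partition $V_c=S_c\cup U_c\cup T_c$ with $s_c=|S_c|>0$ and $2s_c+|U_c|\le4$. Let $g_c$ be $2$ on $S_c$, $1$ on $U_c$, and $0$ on $O_c=T_c\cup R_c$. Points $x,y$ are $c$-adjacent if both lie in $R_c$, or if both lie in $V_c$ and $g_c(x)+g_c(y)\ge2$.
\end{itemize}
In both cases the two points may coincide. We require that, for each $x$, the points adjacent to $x$ in no colour have weight at most $1$. For a big colour we have
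\[g_c(\Omega)\le4,\qquad s_c\le2,\qquad |R_c|<4,\qquad |O_c|\ge4+s_c .\]

To obtain the template of $G$, give each cluster weight $8/\kappa$. Let $V_c$ be a largest component of $\cR_c$, and let $S_c,U_c,T_c$ be the sets on which a minimum half-integral vertex cover of it takes the values $1,1/2,0$. Lemma~\ref{l:walk} and duality give $2|S_c|+|U_c|\le4+o(1)$. We may assume that all weights converge. Declare $c$ big if $\lim|V_c|>4$ and $\lim|S_c|>0$. Otherwise, after deleting $o(\kappa)$ clusters, all components of $\cR_c$ have weight at most $4+o(1)$. Repeatedly merging the two lightest groups them into at most three classes with the same bound. The points of $\Omega$ are the atoms of all these partitions, with their limit weights. Clusters in atoms of limit weight zero are deleted. Every edge of $\cR_c$ now joins $c$-adjacent points, so $\Omega$ is a template.

A pair $(X,Y)$ of subsets of a template is \emph{$c$-forced} if no point of $X$ is adjacent to a point of $Y$ in a colour other than $c$.

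\begin{fact}\label{f:forced}
Let $(X,Y)$ be $c$-forced, with $X\neq\emptyset$ and $|Y|>2$.
\begin{enumerate}
\item[(i)] $X$ lies in one class $C$ of colour $c$, and $|Y\sm C|\le1$. If $|X|>1$, then $Y\subseteq C$.
\item[(ii)] If $X\cap Y=\emptyset$, then $|X|\le2$. Equality implies that $c$ is big, $X=S_c$ and $U_c=\emptyset$.
\end{enumerate}
\end{fact}

\begin{proof}
Any two points of $X$ have a common neighbour in $Y$, and if $|X|>1$ then each point of $Y$ has a neighbour in $X$. This gives (i).

For (ii), let $|X|\ge2$. By (i), $c$ is big and $X\cup Y\subseteq V_c$. Suppose that $X\not\subseteq S_c$. Since also $Y\not\subseteq S_c$, both $X\cap T_c$ and $Y\cap T_c$ have weight at most $1$. If $T_c$ meets one of $X,Y$, then $S_c$ has weight at least $1$ in the other. Hence $g_c(X\cup Y)\ge|X|+|Y|>4$, which is impossible.
\end{proof}

\section{Large monochromatic components}\label{sec:big}

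In this section we show that the template of $G$ has at most one big colour. Suppose that colours $1$ and $2$ are big. We write $TR$ for $T_1\cap R_2$, and similarly for other words. Put $K=V_1\cap V_2$, $E_1=V_1\sm V_2$ and $E_2=V_2\sm V_1$. The pair $(E_1,E_2)$ is $3$-forced, so one of these sets has weight at most $2$, and hence $|K|>2$. The pairs $(RR,K)$ and $(TR,V_2\sm S_1)$ are $3$-forced too. Fact~\ref{f:forced} therefore gives the following, where $S_3=\emptyset$ if colour $3$ is small:
\begin{equation}\label{e:one}
\begin{gathered}
\text{each of $RR$ and $TR$ lies in one class of colour $3$,}\\
|RR|\le 2,\qquad |TR|\le2,\qquad |RR\sm S_3|<2 .
\end{gathered}
\end{equation}
Note also that
\begin{equation}\label{e:eight}
|O_1\sm S_2|+|O_2\sm S_1|\ge8 .
\end{equation}

\begin{lemma}\label{l:two}
If colours $1,2$ are big and colour $3$ is small, then there are a partition $\Omega=X\cup Y\cup W$ with $|X|=|Y|=2$ and a set $W'\subseteq W$ with $|W'|>2$ such that $(W',X)$, $(W',Y)$ and $(W',W)$ are $1$-, $2$- and $3$-forced, respectively.
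\end{lemma}

\begin{proof}
Let $W=\Omega\sm(S_1\cup S_2)$. Then $|W|\ge4$ and $(TT,W)$ is $3$-forced.

Suppose that $|TT|>1$. Then $W$ lies in a class of colour $3$, so it equals this class, $S_1$ and $S_2$ are disjoint sets of weight $2$, and $U_1=U_2=\emptyset$. A point of $TR$ would have no neighbour in $S_2$. Thus $TR=\emptyset$, and likewise $RT=\emptyset$. By~\eqref{e:one}, $|TT|=4-|RR|>2$, and we take $X=S_1$, $Y=S_2$, $W'=TT$.

It remains to rule out $|TT|\le1$. If $|RR|>1$, then $K\cup RR$ lies in a class $C$ of colour $3$. For $i=1,2$ the pair $(E_i\sm C,K)$ is $i$-forced, and the two sets $E_i\sm C$ have total weight at least $4$. By Fact~\ref{f:forced}(ii), $E_i\sm C=S_i$ and $K=TT$, a contradiction. So $|RR|\le1$.

Suppose that $TR\ne\emptyset$. Let $C$ be its class of colour $3$, and let $L=V_2\sm(S_1\cup C)$. Then $|L|\le1$, and $L=\emptyset$ if $|TR|>1$. Hence
\[|O_1\cap V_2\cap C|\ge4+s_1-|RR|-|TR|-|L|>1 .\]
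As $(UR,O_1\cap V_2)$ is $3$-forced, we get $UR\subseteq C$, and so $\Omega\sm C\subseteq S_1\cup RR\cup L$. Since $|C|\le4$, this inclusion is an equality, $|C|=4$, $s_1=2$, $|RR|=|L|=1$ and $|TR|\le1$. There is no adjacency between $RR$ and $K\cap C$, so $|K\cap C|\le1$, and therefore $|E_2\cap C|\ge2$. A point of $SR$ would have no neighbour in $E_2\cap C$; thus $S_1\subseteq K$. Also $L$ meets $K$, because $|E_2|=|R_1|-1<3$. So $|K\sm C|>2$. Applying Fact~\ref{f:forced}(ii) to the $2$-forced pair $(E_2\cap C,K\sm C)$, we find that $E_2\cap C=S_2$ has weight $2$. Then $K\cap C$ is a non-empty subset of $TT$, and its points have no neighbours in $RR\cup L$. This is impossible.

Thus $TR=\emptyset$, and likewise $RT=\emptyset$. Let $x=|U_1\cap O_2|$ and $y=|O_1\cap U_2|$. By~\eqref{e:eight}, $x+y\ge8-2|TT|-2|RR|$. If $TT\ne\emptyset$, then $|W|\ge x+y+|TT|+|RR|\ge6$, and the class of colour $3$ containing $TT$ has weight at least $5$. If $TT=\emptyset$, then $x+y\ge6$ and $x,y<4$. So both sets of the $3$-forced pair $(U_1\cap O_2,O_1\cap U_2)$ have weight above $2$. Both conclusions are impossible.
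\end{proof}

\begin{lemma}\label{l:three}
No template has three big colours.
\end{lemma}

\begin{proof}
Suppose otherwise. We now use words of length three. For $\{i,j,k\}=\{1,2,3\}$ put
\begin{gather*}
A_0=V_1\cap V_2\cap V_3,\qquad A_i=V_i\cap R_j\cap R_k,\\
B_0=RRR,\qquad B_i=R_i\cap V_j\cap V_k,\qquad K_i=A_0\cup B_i .
\end{gather*}
There is no adjacency between $A_i$ and $B_i$ for $0\le i\le3$. We know that $|K_i|>2$, and $(B_1,B_2)$ is $3$-forced, so $A_0\ne\emptyset$ and $|B_0|\le1$. Moreover $TTT=\emptyset$, since $s_1+s_2+s_3<7$.

Let $\phi=2-g_1-g_2-g_3$, so that $\phi(\Omega)\ge4$. Call a point \emph{low} if $\phi$ is positive at it, and let $O=O_1\cap O_2\cap O_3$ be the set where $\phi=2$. We consider the possible positions of low points.

\medskip\emph{Case 1. There is a low point in $B_1\cup B_2\cup B_3$.}

By symmetry we may assume that it lies in $TRT\cup TRU$. By~\eqref{e:one}, $TRR$ is empty, and so is one of $RRT$ and $RRR$. Also $|RRT|\le1$, as $RRT$ has no neighbours in $K_3\sm S_3\ne\emptyset$. Thus $|O\cap R_2|\le1+|TRT|$.

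There is no adjacency between $TRT$ and the non-empty set $V_2\sm(S_1\cup S_3)$. If $TRT\ne\emptyset$, both have weight at most $1$. Then~\eqref{e:eight} for colours $1,3$ gives $6\le|R_2|+|O\cap R_2|<6$. Hence $TRT=\emptyset$, $|O\cap R_2|\le1$, and there is $v\in TRU$.

The point $v$ has no neighbours in $(V_2\cap O_3)\sm S_1$. So $F=(R_2\cap O_3)\sm S_1$ has weight at least $3+s_3-s_1>1$, and we can choose $w\in F\sm O\subseteq URT\cup URR$. Each point of $(V_2\cap O_1)\sm S_3$ is non-adjacent to $w$ if it lies in $V_3$, and to $v$ otherwise. Therefore $|R_2\cap O_1|\ge2+s_1-s_3$, and
\[5\le|F|+|R_2\cap O_1|\le|R_2|+|O\cap R_2|<5 .\]

\medskip\emph{Case 2. Case 1 does not hold, and there is a low point in $A_0$.}

We may assume that $TTU\ne\emptyset$. Its set of non-neighbours is $J=O_3\sm(S_1\cup S_2)$. Thus $0<s_3\le|J|\le1$ and $|TTU|\le1$. A point of $RRT$ would force $s_3\ge|K_3|-1>1$, so $O\subseteq RRR\cup TRR\cup RTR$. All low points outside $J$ lie in $TTU\cup RRU$. If $TRR=RTR=\emptyset$, then by~\eqref{e:one}
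\[\phi(\Omega)\le|TTU|+|J|+|RRU|+|RRR|<4 .\]
So we may assume that $TRR\ne\emptyset$. Then $|A_0\cap S_1|\ge|K_1|-1>1$. Let $z$ be the weight of $(A_0\cap S_1)\sm T_3$. On this set $\phi\le-1$, so $4\le\phi(\Omega)\le3+|RRU|-z$, that is, $|RRU|\ge1+z$. There is no adjacency between $RRU$ and $A_0\cap T_3$. Hence $|A_0\cap T_3|\le1$ and $z>0$. But now $|RRU|>1$, so $A_0\cap T_3=\emptyset$. Consequently $z>1$ and $|RRU|>2$, contrary to~\eqref{e:one}.

\medskip\emph{Case 3. All low points lie in $B_0\cup A_1\cup A_2\cup A_3$.}

If $B_0\ne\emptyset$, then $|A_0|\le1$, so $|B_i|>1$ and $A_i=\emptyset$ for $i=1,2,3$, which gives $\phi(\Omega)\le2$. Thus $B_0=\emptyset$ and $\phi(A_1)+\phi(A_2)+\phi(A_3)\ge4$.

For $i=1,2,3$ let $z_i=|A_i|+|B_i|$. If $A_i\ne\emptyset$ then $z_i\le2$, since $|A_i|\le2$, and both sets have weight at most $1$ when both are non-empty. The set $A_i\cap T_i$ has no neighbours in $K_i\sm S_i$, so $|A_i\cap T_i|\le1$ and $\phi(A_i)=|A_i\cap T_i|+|A_i\sm S_i|<3$. We claim that
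\begin{equation}\label{e:cover}
\phi(A_i)>1\quad\text{implies}\quad g_i(A_0\cup A_i)\ge2(|A_0|+z_i)-4 .
\end{equation}
Put $g=g_i(A_0\cup A_i)=g_i(K_i\cup A_i)$ and $\mu=|K_i|+|A_i|=|A_0|+z_i$. Since $g\le4$, it is enough to show either $g\ge\mu$ or $g\ge2\mu-4$. If $A_i\cap T_i=\emptyset$, then $|A_i\cap U_i|>1$, so $g_i\ge1$ on $K_i$ and $g\ge\mu$. Otherwise $|K_i\sm S_i|\le1$. If in addition $K_i$ meets $O_i$, then $|A_i\sm S_i|\le1$ and $g\ge2\mu-4$. If it does not, then $g\ge(2|K_i|-1)+(|A_i|-1)>\mu$. This proves~\eqref{e:cover}.

We may assume that $\phi(A_3)>1$. If $A_1=\emptyset$, then $\phi(A_2)>1$ too. As $g_2+g_3\ge2$ on $B_1$, we get from~\eqref{e:cover}
\[8\ge(g_2+g_3)(\Omega)\ge2z_1+4|A_0|+2z_2+2z_3-8=8+2|A_0| ,\]
which is false. So $A_1\ne\emptyset$, and likewise $A_2\ne\emptyset$. By~\eqref{e:cover}, $|A_0|+z_3\le4$. Hence $z_1=z_2=2$, $|A_0|+z_3=4$, and $g_3$ vanishes on $B_1\cup B_2$. Since $|V_3|>4$, we may assume that $B_1\ne\emptyset$. Then $|A_1|=1$, and $B_1$ has no neighbours in $A_1\cup B_2$, so $B_2=\emptyset$ and $|A_2|=2$. Fact~\ref{f:forced}(ii) gives $A_2=S_2$ and $U_2=\emptyset$. Thus the points of $B_1$ are low, a contradiction.
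\end{proof}

\begin{lemma}\label{l:onebig}
The template of $G$ has at most one big colour.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{l:two} applies, by Lemma~\ref{l:three}. Regard $X,Y,W,W'$ as sets of vertices of $G$. For some fixed $\alpha>0$ we have $(1+\alpha)m\le|W'|\le(2+o(1))m$. So, for a fixed $\beta>0$, almost all vertices of $X$, $Y$ and $W$ have at least $(1/2+\beta)|W'|$ neighbours in $W'$ in colours $1$, $2$ and $3$, respectively.

Suppose that at least $m$ vertices see $W'$ in colour $1$. Choose a set $M\approx X$ of $m$ of them, and a random $m$-subset $L$ of $W'\sm M$. With high probability the graph of colour $1$ between $L$ and $M$ has minimum degree at least $\gamma m/3$, almost all degrees in $M$ are at least $(1/2+\beta/2)m$, and almost all degrees in $L$ are at least $(1/2-o(1))m$. Lemma~\ref{l:ham} gives a $C_{2m}$. The same argument works for colour $2$.

Hence there is a set $W^*$ of $2m$ vertices which see $W'$ in neither of these colours. We have $W^*\approx W$, and each vertex of $W^*$ sends at least $m/3$ edges of colour $3$ to $W'$. Almost all vertices of $W'\cap W^*$ send only $o(m)$ edges of other colours to $W$. Let $L$ be a random set of $m$ such vertices. Then Lemma~\ref{l:ham} applies in the same way to colour $3$ between $L$ and $W^*\sm L$.
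\end{proof}

\section{Small monochromatic components}\label{sec:small}

A colour of a template is \emph{bisected} if $\Omega$ can be split into two halves of weight $4$ with no adjacency of this colour between them.

\begin{lemma}\label{l:bisect}
If two colours of a template are small, then two colours are bisected, and the four intersections of their halves have weight $2$ each.
\end{lemma}

\begin{proof}
The four intersections would have weights $a,4-a,4-a,a$, and opposite ones form forced pairs. So the last assertion follows from Fact~\ref{f:forced}(ii).

Let colours $2$ and $3$ be small. We call their classes \emph{rows} and \emph{columns}, and refer to both as \emph{lines}. The \emph{cross} of a point is the union of its row and column, and its \emph{box} is their intersection. A box forms a $1$-forced pair with the complement of its cross, which is at least as heavy. So all boxes have weight at most $2$.

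We first find a class $X$ of colour $1$ with $2<|X|\le4$. This is immediate unless colour $1$ is big and $|R_1|\le2$. In that case $|T_1|\ge2+s_1>2$. The set $W=\Omega\sm S_1$ has weight at least $6$, and the crosses of any two points of $T_1$ share weight at least $|W|-2$ in $W$. If two such points differ in both row and column, then $|W|=6$ and their crosses meet in two boxes of weight $2$ contained in $W$. Neither box can meet $T_1$, so $|T_1|\le2$, which is false. Thus $T_1$ lies in a line, but not in a box. This line has weight at least $|W|-2$, so $s_1=2$ and $T_1$ is the whole line, of weight $4$. But a point of $W\sm T_1$ has neighbours in only one box of $T_1$, a contradiction.

Let $Y=\Omega\sm X$. The cross of a point in either of $X,Y$ misses weight at most $1$ of the other. We claim that
\begin{equation}\label{e:line}
|X\sm\ell|>1\quad\text{for every line }\ell .
\end{equation}
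Otherwise $|Y\sm\ell|\ge3$, so any two points of $X\cap\ell$ have a common neighbour in $Y\sm\ell$. Thus $X\cap\ell$ lies in a box. Its weight is at least $|X|-1>1$, so its cross contains $Y$. The two lines of this cross then have total weight at least $2(|X|-1)+|Y|>8$, which is impossible.

Three points of $X$ in distinct rows and distinct columns would give three disjoint subsets of $Y$ of weight at least $|Y|-2$, namely the pairwise intersections of their crosses with $Y$. This is impossible, as $|Y|\ge4$. By K\"onig's theorem, two lines cover $X$.

\medskip\emph{Case 1. The two lines are parallel, say rows.}

By~\eqref{e:line} they cover $Y$ too, so colour $2$ is bisected. Let $x_1\le x_2$ be the weights of $X$ in these rows; both exceed $1$. If $x_1=2$, then colour $1$ is bisected. Otherwise $Y$ has weight $4-x_1>2$ in the first row. By Fact~\ref{f:forced}(i), this part of $Y$ and the part of $X$ in the second row lie in one column. Its weight is at least $4-x_1+x_2\ge4$, so colour $3$ is bisected.

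\medskip\emph{Case 2. The two lines form a cross.}

By~\eqref{e:line}, $X$ has weight above $1$ in each of its two arms, so $Y$ misses both arms. If the part of $Y$ outside the cross had weight above $2$, then Fact~\ref{f:forced}(i), used for both arms, would put it in a single box. So the cross has weight at least $6$ and its central box has weight at least $2$. Therefore both lines have weight $4$, and colours $2$ and $3$ are bisected.
\end{proof}

We return to $\cR$. A \emph{cube} is a partition of the clusters into \emph{cells} $W_x$, $x\in\{0,1\}^3$, of $(1/2+o(1))m$ vertices each, such that the ends of every edge of $\cR_c$ agree in coordinate $c$. A \emph{$c$-face} consists of the four cells with a given coordinate $c$. A \emph{$c$-block} consists of two cells which agree in coordinate $c$ only. There are no edges of $\cR$ between antipodal cells, so every cluster is adjacent to almost all clusters outside the antipodal cell. Hence a $c$-block spans a connected bipartite subgraph of $\cR_c$ of capacity $(1/2+o(1))m$.

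A $c$-face is \emph{linked} if it has two cells, in different $c$-blocks, such that either $\cR_c$ has an edge between them, or ten vertices each send at least $\gamma m/2$ edges of colour $c$ to both. The next proof takes common neighbours of eight vertices, in the spirit of~\cite{BKS}.

\begin{lemma}\label{l:cube}
Every cube has at least two faces which are not linked.
\end{lemma}

\begin{proof}
Suppose not. Choose at random eight disjoint transversals $\{u_x:x\in\{0,1\}^3\}$ of the cells. With high probability no two chosen vertices in antipodal cells are adjacent, and for each $c$ each chosen vertex sees the other cell of its $c$-block in colour $c$. Each transversal has at least $4m-8D=8$ common neighbours, none of which is a chosen vertex. Assign distinct common neighbours $v$ to the transversals.

For some $c$, the vertex $v$ has neighbours of colour $c$ in its transversal in both $c$-faces. Otherwise we could pick, for each $c$, a $c$-face without such a neighbour. For the cell $W_x$ common to these three faces, the edge $vu_x$ would have no colour. So we have eight disjoint paths of length two, each of some colour $c$ and joining the two $c$-faces.

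A \emph{piece} is a linked face, or a block of the face which is not linked. Each path joins two pieces of its colour. At most four pairs of pieces can occur, and each such pair contains at least three blocks. In each piece give signs to the cells as follows. The cells of a block get opposite signs. In a linked face, the two linking cells get opposite signs if we use an edge of $\cR_c$ as the link, and equal signs if we use ten vertices. Any two clusters of a piece are then joined by a walk in $\Gamma_c$ which visits all its blocks, uses at most two linking vertices, and is even exactly when their signs agree.

Classify the paths by their pair of pieces and the product of the signs at their ends. Some edge of $\cR$ lies inside a cell, and in the corresponding piece walks of both parities are available. For a pair containing this piece we ignore the signs. This leaves at most seven classes, so two paths are in the same class. They extend to an even closed walk which visits three blocks and repeats no vertex of $G$, contrary to Lemma~\ref{l:walk}.
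\end{proof}

Suppose that two disjoint sets of clusters, of $(1+o(1))m$ vertices each, are joined in $\cR$ in one colour only. In the bipartite graph between them every cluster is adjacent to at least a $1/2-o(1)$ fraction of the other set. So this graph has capacity $(1+o(1))m$. Either it is connected, or it has two almost complete components, each containing about half of each set. In the second case we call the pair \emph{split}, and the two components its \emph{blocks}.

\begin{lemma}\label{l:affine}
There are a partition of the clusters into parts $W_1,\dots,W_4$ of $(1+o(1))m$ vertices each, and a proper 3-colouring $ij\mapsto[ij]$ of the edges of $K_4$, such that edges of $\cR$ between $W_i$ and $W_j$ have only the colour $[ij]$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:onebig} and~\ref{l:bisect} we may assume that colours $1$ and $2$ are bisected. The intersections of their halves form two opposite pairs, each joined only in colour $3$. If no edge of $\cR_3$ goes from one pair to the other, we are done. Otherwise, by Lemma~\ref{l:walk}, both pairs are split and the two blocks met by such an edge form a component of $\cR_3$. Taking this component and its complement as the $3$-faces, we get a cube.

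Two faces of different colours share two cells, and these are joined in $\cR$ in one of the two colours. So one of the two faces is linked. By Lemma~\ref{l:cube}, there is therefore a colour $c$ with neither $c$-face linked. Merging the cells which differ only in coordinate $c$ gives the required partition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix the partition from Lemma~\ref{l:affine}. Below $\{i,j,k,l\}=\{1,2,3,4\}$, and ``sees $i$'' means ``sees $W_i$''. Every vertex sees every part in some colour. A vertex is \emph{$c$-special} if it sees in colour $c$ a part from each of the two pairs of colour $c$. Let $Z$ be the set of all special vertices.

Suppose that $v$ is special in no colour other than $c$. The parts which it sees in the other two colours lie in pairs $ik$ and $il$ of those colours. Then $[ij]=c$, and
\begin{equation}\label{e:home}
\begin{gathered}
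\text{$v$ sees $j$ only in colour $c$,}\\
\text{$k$ only in colours $c$ and $[ik]$, and $l$ only in colours $c$ and $[il]$.}
\end{gathered}
\end{equation}
We call $i$ a \emph{home} of $v$. If $v\notin Z$, it cannot see $k$ or $l$ in colour $c$. So the vertices outside $Z$ are partitioned into sets $A_1,\dots,A_4$, where a vertex of $A_i$ sees each $j\ne i$ only in colour $[ij]$. Lemma~\ref{l:affine} gives $A_i\approx W_i$.

\begin{claim}\label{c:bounded}
$|Z|\le432$.
\end{claim}

\begin{proof}
Fix a colour $c$. A pair of this colour has two sides, or, if it is split, its blocks have four sides in all. A $c$-special vertex sends at least $\gamma m/2$ edges of colour $c$ to a side in each pair. If there are more than $16\cdot9$ such vertices, ten of them use the same two sides. Two of these give an even closed walk. By Lemma~\ref{l:walk}, both pairs are split and no edge of $\cR_c$ leaves the two blocks concerned. Take the union of these blocks and its complement as the $c$-faces, and the pairs of the other colours as the remaining faces. The latter pairs are almost complete, so we get a cube with five linked faces, contrary to Lemma~\ref{l:cube}.
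\end{proof}

A \emph{hole} in the pair $ij$ consists of sets $P\subseteq A_i$ and $Q\subseteq A_j$, of $(1/2+o(1))m$ vertices each, with $o(m^2)$ edges between them. The pair is \emph{solid} if it has no hole along any subsequence. Then, for some fixed $\beta>0$, any subsets of $A_i$ and $A_j$ of size at least $(1/2-\beta)m$ span at least $\beta m^2$ edges.

Passing to a subsequence, we fix a hole $(P,Q)$ in each pair which is not solid. We may assume that $(A_i\sm P,A_j\sm Q)$ either is a hole too, or spans $\Omega(m^2)$ edges. The sets forming these one or two holes are the \emph{hole sets} of the pair. For a split pair we use the two holes given by its blocks.

Almost every vertex of $P$ is adjacent to almost all vertices outside $Q$. Hence distinct hole sets are almost disjoint, and a part contains at most two of them. In particular,
\begin{equation}\label{e:split}
\text{if a pair is split, then all pairs of the other two colours are solid.}
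\end{equation}

\begin{claim}\label{c:wrong}
Suppose that $ij$ is not solid. Let $L\subseteq A_i\cup Z$ and $M\subseteq A_j\cup Z$ be disjoint sets whose vertices see $j$ and $i$, respectively, only in colour $[ij]$. Then at most $m/10$ edges between $L$ and $M$ have another colour.
\end{claim}

\begin{proof}
By~\eqref{e:split}, the pairs $ik$ and $jl$ are not split. So two disjoint edges of colour $[ik]$ between $A_i$ and $A_j$ would extend to an even closed walk through both of them, contrary to Lemma~\ref{l:walk}. Thus one vertex covers all such edges, and the same holds for colour $[il]$. The edges in question are therefore covered by $|Z|+2\le434$ vertices, each incident with at most $3\gamma m$ of them.
\end{proof}

We now describe the vertices which can take the place of a vertex of $A_i$ in the pair $ij$. A vertex $v$ is a \emph{candidate for $(i,j)$} if it sees $j$ in colour $[ij]$. A candidate is \emph{fit} if at least one of the following holds:
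\begin{enumerate}
\item[(a)] $v\notin A_j$, and $v$ sees $j$ in no other colour;
\item[(b)] $v$ sees in colour $[ij]$ every hole set of the pair $ij$ contained in $A_j$.
\end{enumerate}
All vertices of $A_i$ are fit for $(i,j)$. If $ij$ is solid, then all candidates are fit.

\begin{lemma}\label{l:exact}
There are no disjoint $m$-sets $L\approx A_i$ and $M\approx A_j$, of candidates for $(i,j)$ and $(j,i)$ respectively, with at most one unfit vertex in total.
\end{lemma}

\begin{proof}
We show that the graph of colour $[ij]$ between such sets is Hamiltonian. For a solid pair this follows from Lemma~\ref{l:ham}. Otherwise let $(P,Q)$ be the hole, $P'=A_i\sm P$ and $Q'=A_j\sm Q$. The pairs $(P,Q')$ and $(P',Q)$ are almost complete in colour $[ij]$. So we can partition $L$ and $M$ into
\[L_1\approx P,\qquad M_1\approx Q',\qquad L_2\approx P',\qquad M_2\approx Q\]
in such a way that both graphs $H_s$ of this colour between $L_s$ and $M_s$ have minimum degree at least $\gamma m/3$. Let $e=|L_1|-|M_1|=|M_2|-|L_2|=o(m)$.

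While $e>0$ and, in colour $[ij]$, a vertex of $L_1$ sees $Q$ or a vertex of $M_2$ sees $P$, move this vertex to the other graph. Proceed symmetrically if $e<0$. Each move reduces $|e|$ by one, so only $o(m)$ moves are made.

We claim that if now $e\ge0$, there is a matching of colour $[ij]$ and size $\max\{1,2e\}$ between $L_1$ and $M_2$. If a vertex of $L_1$ sees $Q$, or a vertex of $M_2$ sees $P$, in this colour, then $e=0$ and we are done. Otherwise the graph of colour $[ij]$ between $L_1$ and $M_2$ has maximum degree at most $2\gamma m$, and its fit vertices satisfy (a). Their number is at least
\[|L_1|+|M_2|-1=m+e-1=2D+e+1 ,\]
so one side contains at least $D+(e+1)/2$ of them. By Claim~\ref{c:wrong}, at least $m/3$ vertices on the other side have degree at least $(e+1)/2$. K\"onig's theorem gives a matching of size at least $(e+1)/(12\gamma)$, which proves the claim.

Likewise, if $e\le0$, there is a matching of size $\max\{1,2|e|\}$ between $L_2$ and $M_1$. The proof is the same when $(P',Q')$ is a hole, and otherwise there are $\Omega(m^2)$ edges to choose from.

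If $e=0$, join the two edges just found by Hamilton paths of $H_1$ and $H_2$, using Lemma~\ref{l:ham}. If, say, $e>0$, let the matching consist of the edges $x_ty_t$, $t\in\mathbb Z_{2e}$, with $x_t\in L_1$. Cover $H_1$ by $e$ disjoint paths joining $x_{2t-1}$ to $x_{2t}$, and $H_2$ by $e$ disjoint paths joining $y_{2t}$ to $y_{2t+1}$. To do so, choose $e-1$ paths of length four greedily in each graph, and also the first edge of the last path. What remains is balanced, and Lemma~\ref{l:ham} completes that path. The paths and the matching form a $C_{2m}$.
\end{proof}

Call a colour $c$ \emph{inner} if $\cR_c$ has an edge which lies inside a part, but not inside a block of a split pair of colour $c$.

\begin{claim}\label{c:partner}
Each $i$ has a \emph{partner} $j$, meaning that $\Omega(m)$ vertices of $A_i$ are fit for $(j,i)$. The colour $[ij]$ is then inner.
\end{claim}

\begin{proof}
If all pairs at $i$ are solid, each vertex of $A_i$ is fit for some $(j,i)$. Suppose that only $ij$ is not solid. Almost every vertex of a hole set in $A_i$ is adjacent to almost all of $A_i$. So it either satisfies (b) for $(j,i)$, or sees $i$ in the colour of a solid pair.

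Finally, suppose that $A_i$ contains hole sets $P$ and $\tilde P$ of the pairs $ij$ and $ik$. They are almost completely joined; consider the most frequent colour between them. If it is $[ij]$, then $\Omega(m)$ vertices of $\tilde P$ see $P$ in it. The case of $[ik]$ is symmetric, and $il$ is solid.

The fit vertices give $\Omega(m^2)$ edges of colour $[ij]$ inside $W_i$. If $ij$ is split, then by (b) this many edges join its two blocks. So $[ij]$ is inner.
\end{proof}

A $c$-special vertex has \emph{kind} $c'\ne c$ if it sees in colour $c$ both parts of a pair of colour $c'$. It has at least one kind, and it has both if it sees three parts in colour $c$. We call $c$ \emph{tame} if no two $c$-special vertices share a kind and, in case $c$ is inner, there is at most one $c$-special vertex. A tame colour has at most two special vertices. If it has two, each of them sees exactly two parts in that colour.

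A colour with no split pair is tame, by Lemma~\ref{l:walk}. Indeed, two special vertices lie on a closed walk through both pairs. This walk is even if they share a kind, and can be made even if the colour is inner.

\begin{claim}\label{c:four}
If all colours are tame, then $|Z|\le4$. If moreover $|Z|=4$, then some colour has two special vertices such that either both see each part in one colour only, or neither is special in another colour.
\end{claim}

\begin{proof}
Some colour is inner, so the numbers of special vertices of the three colours add up to at most $5$. The claim is clear if the sum is at most $4$. So suppose that red and blue have two special vertices each, and green has one.

Red and blue are not inner. Hence almost every vertex of a green pair has at least $(3/2-o(1))m$ green neighbours in this pair. Indeed, up to $o(m)$ vertices, it misses only its own half of its part if that part is in a split red or blue pair, and only its non-neighbours otherwise. If $2m$ vertices saw a part of this pair in green, Lemma~\ref{l:ham} would apply to a random bisection of them. So there are at most $2m-1$ such vertices for each green pair, and one vertex is counted twice.

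Thus there are three vertices which see no part in green. Each sees at most two parts in red and at most two in blue. So it sees one pair only in red, and the complementary pair only in blue. By tameness, the colours $[ij]$ of these pairs are different for the three vertices. Therefore they include both red-special and both blue-special vertices, and the claim follows.
\end{proof}

Let $N_i$ be the set of vertices fit for $(i,j)$ for all $j\ne i$. Then $A_i\subseteq N_i\subseteq A_i\cup Z$.

\begin{claim}\label{c:large}
$|N_i|\le m-1$ for every $i$.
\end{claim}

\begin{proof}
Suppose that $|N_i|\ge m$. For $h\ne i$, let $M_h\approx A_h$ consist of the vertices outside $N_i$ which are fit for $(h,i)$. Let $E\subseteq Z$ be the set of vertices in neither $N_i$ nor any $M_h$. By Lemma~\ref{l:exact} we have $|M_h|\le m-1$, and even $|M_h|\le m-2$ if $E$ contains a candidate for $(h,i)$.

Let $j$ be a partner of $i$. It is enough to find a set $M$, consisting of $M_j$ and at most one candidate for $(j,i)$ from $E$, with $|N_i|+|M|\ge2m$. For then we can move $m-|M|=o(m)$ vertices fit for $(j,i)$ from $A_i$ to $M$, and contradict Lemma~\ref{l:exact}.

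If $E=\emptyset$, take $M=M_j$. Otherwise let $v\in E$. It sees $i$ in at least two colours, and the corresponding pairs at $i$ are not solid. By~\eqref{e:split} no pair is split. So all colours are tame, and $|E|\le4$ by Claim~\ref{c:four}. If $v$ is a candidate for $(k,i)$ and $(l,i)$, then
\[|N_i|+|M_j|\ge4m-4-2(m-2)=2m .\]
Otherwise it is a candidate for $(j,i)$ and for one of $(k,i)$, $(l,i)$. Then $M=M_j\cup\{v\}$ satisfies $|N_i|+|M|\ge4m-3-(m-2)-(m-1)=2m$.
\end{proof}

\begin{claim}\label{c:tame}
All colours are tame.
\end{claim}

\begin{proof}
We may assume that some pair, say a green one, is split. By~\eqref{e:split}, red and blue are tame. If neither is inner, then all edges of $\cR$ inside parts are green, and both green pairs induce connected non-bipartite green subgraphs of $\cR$. Lemma~\ref{l:walk} then allows only one green-special vertex. So we may assume that at most three vertices are red- or blue-special.

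Consider a split green pair $ij$. Every vertex which is neither red- nor blue-special has a home. By~\eqref{e:home}, it either lies in $N_k\cup N_l$ or sees one of $i,j$ only in green. By Claim~\ref{c:large}, at least
\[4m-3-2(m-1)=4D+3\]
vertices have the latter property. Divide them into sets $L\supseteq A_i$ and $M\supseteq A_j$ as in Claim~\ref{c:wrong}. Call a vertex of $L$ \emph{two-sided} for $ij$ if it sees both hole sets of $A_j$ in green, and define the same for $M$ and $A_i$. A \emph{bridge} is a green path of length two whose ends lie in the two hole sets of one part, see the other sides of their own blocks in green, and are not two-sided. We claim that
\begin{equation}\label{e:bridge}
\begin{gathered}
\text{if a set $F$ of $O(1)$ vertices contains at most two two-sided vertices,}\\
\text{then some bridge avoids $F$.}
\end{gathered}
\end{equation}
Indeed, in each of the four hole sets choose a possible end of a bridge outside $F$. By Claim~\ref{c:wrong} we may require that all its edges between $L$ and $M$ are green. We may also require that it has no green edge to a vertex of $F$ which does not see its hole set in green. The two vertices chosen in $A_j$ have at least $|L|-2D$ common green neighbours in $L$, and the other two have at least $|M|-2D$ in $M$. This gives three possible midpoints, and those in $F$ are two-sided. So~\eqref{e:bridge} holds.

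Now let $w,w'$ be distinct green-special vertices. For each of them prescribe one part in each green pair which it sees in green. If they share a kind, let the prescribed parts witness this. In a split pair, say that $w$ or $w'$ is \emph{attached} to a block if it sends at least $\gamma m/2$ green edges to the side of this block in the prescribed part. Each is attached to some block. We may assume that in each split pair
\begin{equation}\label{e:attach}
\text{one of $w,w'$ is attached to both blocks, or at most one is two-sided.}
\end{equation}
For if this fails, both vertices see both halves of their non-prescribed parts in this pair, and we switch both prescriptions. If the old parts witnessed a common kind, so do the new ones.

We join $w$ to $w'$ by a walk through each green pair. A pair which is not split needs no bridge. A split pair needs none if $w,w'$ are attached to a common block, and one otherwise. By~\eqref{e:bridge}, a first bridge avoiding $w,w'$ is always available. If the other pair also needs a bridge, then by~\eqref{e:attach} at most one of $w,w'$ is two-sided for it. So that bridge can avoid the first one as well.

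Suppose that $w,w'$ share a kind. A bridge has even length and returns to the same part, so the closed walk is even. If in some split pair $w,w'$ are attached to different blocks, we use the first bridge to pass between these. Otherwise, by~\eqref{e:bridge} and~\eqref{e:attach}, we can use two disjoint bridges in one split pair to visit its second block, and none in the other pair. In both cases the walk meets capacity at least $(3/2-o(1))m$, contrary to Lemma~\ref{l:walk}.

Suppose instead that green is inner, and that an edge in the pair $ij$ shows this. Then this pair lies in one green component of $\cR$. It contains an odd closed walk through that edge, which uses one bridge if $ij$ is split and none otherwise. So we can choose the parity of our closed walk with at most one bridge in each pair. Again this contradicts Lemma~\ref{l:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
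By Claims~\ref{c:four}--\ref{c:tame}, $|Z|=4$ and $|A_i|=m-1$ for all $i$. Let $w,w'$ be the two vertices given by Claim~\ref{c:four}, special in red, say. They have different kinds. So we can number the parts in such a way that $12$ and $34$ are the red pairs, $w$ sees exactly $1$ and $3$ in red, and $w'$ sees exactly $1$ and $4$ in red.

Lemma~\ref{l:exact}, applied to $A_3\cup\{w'\}$ and $A_4\cup\{w\}$, shows that neither added vertex is fit. Hence $w$ sees $3$, and $w'$ sees $4$, in a second colour. By their choice, $w$ and $w'$ are then special only in red, and by~\eqref{e:home} both have home $2$. Thus $w$ is fit for $(2,4)$ and a candidate for $(2,3)$, while $w'$ is fit for $(2,3)$ and a candidate for $(2,4)$.

Red is not inner, so $1$ is not a partner of $2$. By symmetry we may assume that $4$ is. Choose $v\in A_2$ fit for $(4,2)$. The sets
\[L=(A_2\sm\{v\})\cup\{w,w'\}\qquad\text{and}\qquad M=A_4\cup\{v\}\]
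contradict Lemma~\ref{l:exact}.
\end{proof}

\section{Examples}\label{sec:ex}

The upper bound in Corollary~\ref{cor} is Theorem~\ref{thm:main} with $N=2n$. It remains to prove the lower bound.

Let $n=4\ell$. Replace each vertex of the cube $\{0,1\}^3$ by a cell of $\ell$ vertices, and join two vertices unless their cells are antipodal. This graph has $2n$ vertices and is $(7\ell-1)$-regular. Denote the cells
\[001,\quad 011,\quad 010,\quad 110,\quad 100,\quad 101\]
by $X_1,\dots,X_6$, with indices modulo $6$. The six faces of the cube are
\[F_t=X_{t-1}\cup X_t\cup X_{t+1}\cup Y_t ,\]
where $Y_t$ is the cell $000$ for even $t$ and $111$ for odd $t$. Let $H_t$ consist of the edges inside $F_t$ which meet $X_{t-1}$ or lie inside $X_t\cup Y_t$. Then $H_t$ contains the edges along both diagonals of $F_t$, those from $X_{t-1}$ to $X_t$ and to $Y_t$, and those inside $X_t$ and inside $Y_t$. So the graphs $H_t$ cover all edges.

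Give each edge the colour $t\bmod3$ for some $H_t$ containing it. The faces $F_t$ and $F_{t+3}$ are disjoint, so a monochromatic $C_n$ would be a Hamilton cycle of some $H_t$. But deleting the $\ell$ vertices of $X_{t-1}$ from $H_t$ leaves $\ell+1$ components. Hence $d(4\ell)\ge7\ell$.

For $n=2m$ with $m=2\ell+1$ we use the construction of~\cite{LR} with adjusted sizes. Take vertices $a,b$, sets $A_1,A_4$ of size $m-2$, and sets $A_2,A_3$ of size $m+1$. The red graph consists of cliques on $A_1\cup A_3$, $A_2\cup A_4$ and $\{a,b\}$. The blue graph joins $A_1$ to $A_2$, $A_3$ to $A_4$, and $a$ to all four sets. Cut each $A_i$ into two nearly equal halves. The green graph joins corresponding halves of $A_1$ and $A_4$, corresponding halves of $A_2$ and $A_3$, and $b$ to all four sets. Red, blue and green cycles have length at most $2m-1$, $2m-2$ and $m+2$, respectively. Each vertex has at most $\ell+1$ non-neighbours, so the minimum degree is at least $7\ell+2$. Hence $d(n)\ge7\ell+3=\lfloor7n/4\rfloor$.

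\end{document}
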